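\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{lem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Projsp}{\mathbb{P}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\one}{\mathbf{1}}

\title{Exponential sums over singular binary quartic forms via a pencil of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the formula of Ishitsuka, Taniguchi, Thorne and Xiao for the
Fourier transform of the set of singular binary quartic forms over $\F_p$. Averaging the Legendre
symbol over a pencil of ternary quadratic forms yields one identity valid for all quartics.
The elliptic curve in their formula appears, already in Weierstrass form, as the determinant of the pencil.
\end{abstract}

\maketitle

\section{Introduction}

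Let $V$ be a space of binary forms over $\F_p$, identified with its dual by a pairing $[\cdot,\cdot]$,
and let $\Phi_p$ be the indicator function of the \emph{singular} forms, those of discriminant zero.
Sieving for forms with almost prime discriminant requires control of the Fourier transform
\[
\widehat{\Phi_p}(f):=p^{-\dim V}\sum_{h\in V}\Phi_p(h)\,e^{2\pi i[h,f]/p}.
\]
Fouvry and Katz \cite{FK} bound such sums in great generality. In low degree they can be computed exactly:

\begin{itemize}
\item For cubic forms the answer is a polynomial in $p^{-1}$ on each orbit. This is due to Mori \cite{mori},
and was reproved by Taniguchi and Thorne \cite{TT} using indicator functions of linear subspaces.

\item For quartic forms, Ishitsuka, Taniguchi, Thorne and Xiao \cite{ITTX} found a formula involving an
elliptic curve. They used it to produce many $2$-Selmer elements of elliptic curves with almost prime discriminant.

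\item Ishitsuka \cite{ishitsuka} extended the method of \cite{ITTX} to singular quintics, and
Wafik \cite{wafik} to quintics with at most three distinct roots.
\end{itemize}

From now on $V$ is the space of quartics. Our purpose is to give a simpler proof of the main theorem of \cite{ITTX}.

\begin{thm}[{\cite[Theorem 1.1]{ITTX}}]\label{thm:main}
For every prime $p>3$ and every $f\in V$,
\[
p^4\,\widehat{\Phi_p}(f)=
\begin{cases}
p^3+p^2-p & \text{if $f=0$},\\
p^2-p & \text{if $f$ has type $(1^4)$ or $(1^31)$},\\
\chi_{12}(p)(1-p) & \text{if $f$ has type $(1^21^2)$},\\
\chi_{12}(p)(1+p) & \text{if $f$ has type $(2^2)$},\\
\chi_{12}(p) & \text{if $f$ has type $(1^211)$ or $(1^22)$},\\
\chi(-3I(f)) & \text{if $J(f)=0$ and $I(f)\neq0$},\\
a(E'_f) & \text{if $J(f)\,\Disc(f)\neq0$}.
\end{cases}
\]
The notation is as follows.
\begin{itemize}
\item The pairing, the invariants $I$, $J$, $\Disc$, and the splitting types are those of \cite{ITTX};
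we define them in Section \ref{sec:background}.
\item $\chi$ is the Legendre symbol modulo $p$, with $\chi(0)=0$, and $\chi_{12}$ is the primitive character
modulo $12$. By quadratic reciprocity, $\chi_{12}(p)=\chi(3)$.
\item $E'_f$ is the elliptic curve $y^2=x^3-3I(f)x^2+J(f)^2$, and $a(E'_f):=p+1-\#E'_f(\F_p)$.
\end{itemize}
\end{thm}

The seven cases are specializations of a single identity. Let $\nu(f)$ be the number of linear forms $l$
over $\F_p$, up to scalars, with $l^3\mid f$; in particular $\nu(0)=p+1$. Let $\varepsilon(f)$ be $1$ if $f$ has type $(1^21^2)$,
$-1$ if $f$ has type $(2^2)$, and $0$ otherwise. Put
\[
P_f(u):=1-3I(f)u^2+J(f)u^3.
\]

\begin{thm}\label{thm:uniform}
For every prime $p>3$ and every $f\in V$,
\[
p^4\,\widehat{\Phi_p}(f)=p^2\nu(f)-p\,\chi(3)\,\varepsilon(f)-\sum_{u\in\F_p}\chi(P_f(u)).
\]
\end{thm}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{ITTX}. It counts the points of three
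projective schemes, and does so separately for each way in which they degenerate. This requires Waring decompositions and their
fields of definition, the Hessian covariant, the existence of a rational point on a genus one curve, and a formula
of Bhargava and Ho \cite{BH} for its Jacobian.

We need none of these. Inclusion--exclusion reduces the problem to summing $\chi(\Delta(w))$ over the conic $[w^2,f]=0$,
where $w$ is a binary quadratic form and $\Delta(w)$ is its discriminant. We do not study this conic. Instead, we detect its
equation by summing $\chi(\Delta(w)-12u[w^2,f])$ over $u\in\F_p$, and then sum over $w$ first. The inner sum is now the
character sum of a ternary quadratic form of determinant $-4P_f(u)$. Except in rank one, it equals $p\,\chi(P_f(u))$.

Several of the ingredients have appeared before. Lemma \ref{lem:sieve} is the geometric decomposition of
\cite[\S3.2]{ITTX}, written in terms of subspaces in the spirit of \cite{TT}. Merging two of its three terms into one
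signed sum over quadratics is done for quintics in \cite{ishitsuka}. The pencil and its determinant belong to classical
invariant theory; see Wood \cite{wood}, and Kaipa and Pradhan \cite[\S2]{KP}, where essentially our matrix \eqref{eq:gram} occurs.
Counting the solutions of two quadratic equations by summing over their pencil goes back to Carlitz \cite{carlitz} and
Weil \cite{weil}, and Wafik \cite[\S4.2]{wafik} sums point counts over a different pencil of conics, attached to a quintic.
Our contribution is to apply this device to the pair $\Delta(w)$, $[w^2,f]$, which treats all quartics at once.
We do not revisit the sieve applications in \cite{ITTX}.

\medskip
{\bf Summary of the paper.}
Section \ref{sec:background} fixes notation and contains two lemmas of linear algebra.
Section \ref{sec:expsum} proves Theorem \ref{thm:uniform} and then Theorem \ref{thm:main}.
The only facts we quote are the textbook properties of $I$, $J$ and $\Disc$ stated below.
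Throughout, $p>3$.

\section{Binary quartic forms and ternary quadratic forms}\label{sec:background}

Let $V_n$ be the space of binary forms of degree $n$ over $\F_p$, so that $V=V_4$, and let $\Projsp(V_n)$ be the set of
nonzero forms up to scalars. We write
\[
f=\sum_{i=0}^4a_ix^{4-i}y^i,\qquad a_i=\binom4i b_i,
\]
and for $h=\sum h_ix^{4-i}y^i$ we set $[h,f]:=\sum h_ib_i$. The polynomials
\begin{align*}
I(f)&:=12a_0a_4-3a_1a_3+a_2^2\\
&\phantom{:}=12\,(b_0b_4-4b_1b_3+3b_2^2),\\
J(f)&:=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3\\
&\phantom{:}=432\,(b_0b_2b_4+2b_1b_2b_3-b_0b_3^2-b_1^2b_4-b_2^3)
\end{align*}
are invariant under $\mathrm{SL}_2(\overline{\F}_p)$, and $\Disc(f):=(4I(f)^3-J(f)^2)/27$ vanishes exactly when $f$ is zero
or has a repeated root in $\Projsp^1(\overline{\F}_p)$. The \emph{type} $(d_1^{e_1}\cdots d_r^{e_r})$ of a nonzero form lists
the degrees $d_i$ and multiplicities $e_i$ of its irreducible factors over $\F_p$.

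If $f$ is singular, we can move a repeated root so that $a_0=a_1=0$, and then $I=a_2^2$ and $J=-2a_2^3$. Hence
$I=J=0$ for the types $(1^4)$ and $(1^31)$, while $IJ\neq0$ for the other singular types
$(1^21^2)$, $(2^2)$, $(1^211)$ and $(1^22)$.

\begin{lem}\label{lem:triple}
The number of $l\in\Projsp(V_1)$ such that $f$ is orthogonal to $l^2V_2$ is $\nu(f)$.
\end{lem}

\begin{proof}
Extend $l=sx+ty$ to a basis $l$, $m=s'x+t'y$ of $V_1$. By the definition of the pairing,
\[
f(s+zs',t+zt')=[(l+zm)^4,f]=\sum_{i=0}^4\binom4i[l^{4-i}m^i,f]\,z^i
\]
as polynomials in $z$. The space $l^2V_2$ is spanned by $l^4$, $l^3m$ and $l^2m^2$. So $f$ is orthogonal to it if and only if
this polynomial is divisible by $z^3$, that is, if and only if $(tx-sy)^3\mid f$.
\end{proof}

For $w=w_0x^2+w_1xy+w_2y^2\in V_2$, consider the ternary quadratic forms
\[
\Delta(w):=w_1^2-4w_0w_2,\qquad Q_f(w):=[w^2,f]=\sum_{i,j=0}^2b_{i+j}w_iw_j.
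\]
The Gram matrix of $\lambda\Delta+Q_f$ is
\begin{equation}\label{eq:gram}
A(\lambda,f):=
\begin{pmatrix}
b_0&b_1&b_2-2\lambda\\
b_1&b_2+\lambda&b_3\\
b_2-2\lambda&b_3&b_4
\end{pmatrix}.
\end{equation}
The map $(\lambda,f)\mapsto A(\lambda,f)$ is linear, and it is injective because $p\neq3$.
The determinant and rank of a quadratic form will mean those of its Gram matrix.

\begin{lem}\label{lem:pencil}
For $u\in\F_p$, the form $R_u:=\Delta-12uQ_f$ is nonzero and has the following properties.
\begin{enumerate}
\item $\det R_u=-4P_f(u)$.
\item If $\varepsilon(f)=0$, no $R_u$ has rank one. If $\varepsilon(f)\neq0$, then $R_u$ has rank one for exactly one $u$,
and this $R_u$ is $cL^2$ with $L$ linear and $\chi(c)=\chi(3)\varepsilon(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Gram matrix of $R_u$ is $A(1,-12uf)\neq0$. Expanding \eqref{eq:gram} gives
\[
\det A(\lambda,f)=-4\lambda^3+\frac{I(f)}{12}\,\lambda+\frac{J(f)}{432},
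\]
and substituting $(1,-12uf)$ for $(\lambda,f)$ gives (1).

A form of rank one is $cL^2$, with $c\in\F_p^\times$ and $L=g_0w_0+g_1w_1+g_2w_2\neq0$ defined over $\F_p$.
Put $g:=g_0x^2+2g_1xy+g_2y^2$. Then $\Delta(g)/12=(g_1^2-g_0g_2)/3$, and the coordinates $b_i$ of $g^2$ are
\[
g_0^2,\quad g_0g_1,\quad (g_0g_2+2g_1^2)/3,\quad g_1g_2,\quad g_2^2.
\]
So $A(\Delta(g)/12,\,g^2)=(g_ig_j)_{i,j}$, which is the Gram matrix of $L^2$. By the injectivity of $A$,
\[
R_u=cL^2\quad\Longleftrightarrow\quad c\,\Delta(g)=12\ \text{ and }\ -12uf=cg^2.
\]
These equations force $f=\kappa g^2$ with $\kappa\Delta(g)\neq0$, and a form $f$ has this shape exactly when $\varepsilon(f)\neq0$.
In that case $f$ determines $g$ up to a scalar, and $\varepsilon(f)=\chi(\Delta(g))$. The equations then have the unique solution
$c=12/\Delta(g)$, $u=-1/(\kappa\Delta(g))$, and $u$ does not depend on the scaling of $g$. This proves (2).
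\end{proof}

\section{Exponential sums and averaging over the pencil}\label{sec:expsum}

\subsection{Character sums of quadratic forms}
For $c\in\F_p^\times$ and $d\in\F_p$, we have
\begin{equation}\label{eq:quad}
\sum_{X\in\F_p}\chi(cX^2+d)=
\begin{cases}
(p-1)\chi(c)&\text{if $d=0$},\\
-\chi(c)&\text{if $d\neq0$}.
\end{cases}
\end{equation}
The second case holds because $(Y-X)(Y+X)=d/c$ has $p-1$ solutions.

\begin{lem}\label{lem:ternary}
For a nonzero quadratic form $R$ on $V_2$,
\[
\sum_{w\in\Projsp(V_2)}\chi(R(w))=
\begin{cases}
p\,\chi(-\det R)&\text{if $R$ has rank at least two},\\
p^2\chi(c)&\text{if $R=cL^2$ has rank one}.
\end{cases}
\]
\end{lem}

\begin{proof}
Choose coordinates in which $R=cX^2+B(Y,Z)$ with $c\neq0$; this multiplies $\det R$ by a nonzero square.
Let $n$ be the number of zeros of $B$ in $\Projsp^1(\F_p)$. The point $(1:0:0)$ contributes $\chi(c)$.
Summing over $X$ by \eqref{eq:quad} for each $(Y:Z)$, we find that the total is
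\[
\chi(c)\bigl(1+pn-(p+1)\bigr)=p\,\chi(c)(n-1).
\]
Finally, $n=1+\chi(-\det B)$ if $B\neq0$, and $n=p+1$ if $B=0$.
\end{proof}

\subsection{Decomposition into subspaces}
We write $\one_W$ for the indicator function of a subspace $W\subset V$.

\begin{lem}\label{lem:sieve}
As functions on $V$,
\[
\Phi_p=\sum_{l\in\Projsp(V_1)}\one_{l^2V_2}-\sum_{w\in\Projsp(V_2)}\chi(\Delta(w))\,\one_{\F_pw^2}.
\]
\end{lem}

\begin{proof}
At $h\neq0$, the first sum counts the rational repeated roots of $h$, and the second is $\varepsilon(h)$.
If $h$ has no repeated root, the difference is $0-0$. If it has exactly one, that root is rational and the difference is $1-0$.
If it has two, the difference is $2-1$ or $0-(-1)$, according as they are rational or conjugate.
At $h=0$ the difference is $(p+1)-p$, by Lemma \ref{lem:ternary} and $\det\Delta=-4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}
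The Fourier transform of $\one_W$ is $p^{\dim W-5}\one_{W^\perp}$. Hence Lemmas \ref{lem:sieve} and \ref{lem:triple} give
\begin{equation}\label{eq:conic}
p^4\,\widehat{\Phi_p}(f)=p^2\nu(f)-S(f),\qquad
S(f):=\sum_{\substack{w\in\Projsp(V_2)\\ Q_f(w)=0}}\chi(\Delta(w)).
\end{equation}
Fix $w$ and let $u$ run over $\F_p$. Then $R_u(w)=\Delta(w)-12uQ_f(w)$ is constantly $\Delta(w)$ if $Q_f(w)=0$,
and otherwise takes each value in $\F_p$ once. Since $\chi$ sums to zero over $\F_p$, it follows that
\[
p\,S(f)=\sum_{u\in\F_p}\ \sum_{w\in\Projsp(V_2)}\chi(R_u(w))
=p\sum_{u\in\F_p}\chi(P_f(u))+p^2\chi(3)\varepsilon(f).
\]
The second equality is Lemmas \ref{lem:ternary} and \ref{lem:pencil}; note that $P_f(u)=0$ when $R_u$ has rank one.
Substituting into \eqref{eq:conic} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}
It remains to evaluate $\Sigma:=\sum_{u\in\F_p}\chi(P_f(u))$. Write $I=I(f)$ and $J=J(f)$.

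\begin{itemize}
\item If $I=J=0$, then $P_f=1$ and $\Sigma=p$.

\item If $4I^3=J^2\neq0$, put $e=-J/(2I)$. Then $I=e^2$ and $J=-2e^3$, so $P_f(u)=(1+eu)^2(1-2eu)$.
Thus $\Sigma$ is the vanishing sum $\sum_u\chi(1-2eu)$ with the term $u=-1/e$ removed, and $\Sigma=-\chi(3)$.

\item If $J=0$ and $I\neq0$, then $\Sigma=-\chi(-3I)$ by \eqref{eq:quad}.

\item If $J\,\Disc(f)\neq0$, then $J^2P_f(x/J)=x^3-3Ix^2+J^2$. So $\#E'_f(\F_p)=p+1+\Sigma$, that is, $\Sigma=-a(E'_f)$.
\end{itemize}

In the last two cases $f$ is nonsingular, so $\nu(f)=\varepsilon(f)=0$. Theorem \ref{thm:uniform} now gives the last column
of the following table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c||c|c|c||c}
f&\nu(f)&\varepsilon(f)&\Sigma&p^4\,\widehat{\Phi_p}(f)\\ \hline
0&p+1&0&p&p^3+p^2-p\\
(1^4),\ (1^31)&1&0&p&p^2-p\\
(1^21^2)&0&1&-\chi(3)&\chi(3)(1-p)\\
(2^2)&0&-1&-\chi(3)&\chi(3)(1+p)\\
(1^211),\ (1^22)&0&0&-\chi(3)&\chi(3)\\
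J=0,\ I\neq0&0&0&-\chi(-3I)&\chi(-3I)\\
J\,\Disc(f)\neq0&0&0&-a(E'_f)&a(E'_f)
\end{array}
\]
Since $\chi(3)=\chi_{12}(p)$, this is Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BH} M.~Bhargava and W.~Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. \textbf{4} (2016), 1--119.

\bibitem{carlitz} L.~Carlitz, \emph{Pairs of quadratic equations in a finite field}, Amer. J. Math. \textbf{76} (1954), 137--154.

\bibitem{FK} \'E.~Fouvry and N.~Katz, \emph{A general stratification theorem for exponential sums, and applications},
J. Reine Angew. Math. \textbf{540} (2001), 115--166.

\bibitem{ishitsuka} Y.~Ishitsuka, \emph{Exponential sums over singular binary quintics}, arXiv:2605.04935.

\bibitem{ITTX} Y.~Ishitsuka, T.~Taniguchi, F.~Thorne and S.~Y.~Xiao,
\emph{Exponential sums over singular binary quartic forms and applications}, arXiv:2404.00541.

\bibitem{KP} K.~Kaipa and P.~Pradhan,
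\emph{Incidence of lines, points and planes in $PG(3,q)$ with respect to the twisted cubic}, arXiv:2509.15332.

\bibitem{mori} S.~Mori, \emph{Orbital Gauss sums associated with the space of binary cubic forms over a finite field},
RIMS K\^oky\^uroku \textbf{1715} (2010), 32--36.

\bibitem{TT} T.~Taniguchi and F.~Thorne, \emph{Orbital exponential sums for prehomogeneous vector spaces},
Amer. J. Math. \textbf{142} (2020), 177--213.

\bibitem{wafik} M.~Wafik, \emph{Finite Fourier transform of doubly singular binary quintic forms}, arXiv:2612.04934.

\bibitem{weil} A.~Weil, \emph{Footnote to a recent paper}, Amer. J. Math. \textbf{76} (1954), 347--350.

\bibitem{wood} M.~M.~Wood, \emph{Quartic rings associated to binary quartic forms},
Int. Math. Res. Not. (2012), no.~6, 1300--1320; arXiv:1007.5501.

\end{thebibliography}

\end{document}
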